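\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bff}{\mathbf f}
\newcommand{\CT}{C_{\mathrm T}}
\newcommand{\gT}{\gamma_{\mathrm T}}
\newcommand{\eps}{\varepsilon}

\title[Rough waves on Damek--Ricci spaces]{Regularity thresholds for the nonlinear wave equation on Damek--Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lower the regularity required by Anker, Pierfelice and Vallarino for small data global well--posedness of the semilinear shifted wave equation on Damek--Ricci spaces, for every power $\gamma$ between $1+\frac3n$ and $\frac{(n+1)^2}{(n-1)^2+4}$. We go strictly below Tao's Euclidean threshold wherever it was not known to be optimal. Near both ends of the interval we determine the exact threshold. Near the lower end it equals $\frac n4-\frac{n+3}{4\gamma}$, which disproves a conjecture of Tao.
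\end{abstract}

\maketitle

\section{Introduction}

This paper asks how rough small initial data may be for the semilinear wave equation on a Damek--Ricci space to be globally well posed.

Consider first the equation $\partial_t^2u-\Delta u=F(u)$ on $\R^n$, $n\ge4$, with data in $H^\sigma\times H^{\sigma-1}$ and a nonlinearity $F:\mathbb C\to\mathbb C$ such that
\begin{equation}\label{power}
F(0)=0,\qquad |F(u)-F(v)|\le C\,(|u|^{\gamma-1}+|v|^{\gamma-1})\,|u-v|.
\end{equation}
Its local theory by Strichartz estimates is due to Kapitanski \cite{Ka}, Lindblad--Sogge \cite{LS} and Keel--Tao \cite{KT}. Concentration along a light ray forces
\[\textstyle \sigma\ge C_2(\gamma)=\frac{n+1}4-\frac1{\gamma-1}.\]
For subconformal powers and $\sigma>0$, this condition is also sufficient, except possibly in the range
\begin{equation}\label{range}\textstyle
\gamma_1=1+\frac3n<\gamma<\gamma_2=\frac{(n+1)^2}{(n-1)^2+4}.
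\end{equation}
To describe the situation there, set $\delta=\frac{n\gamma-n-3}2$ and
\[
C_1(\gamma)=\frac{\delta}{\frac{2n}{n+1}\gamma-1}\quad>\quad
\CT(\gamma)=\frac{\delta}{2\gamma-1}\quad>\quad
C_*(\gamma)=\frac{\delta}{2\gamma}=\frac n4-\frac{n+3}{4\gamma}.
\]
Strichartz estimates require $\sigma\ge C_1$. Tao \cite{Tao} introduced two--scale Lebesgue spaces and reached $\max\{C_2,\CT\}$. This is optimal for $\gamma\ge\gT$, where $\gT$ is the power at which $C_2$ and $\CT$ cross. He conjectured that well--posedness persists in the remaining region $\max\{0,C_2\}<\sigma<\CT$. We know of no later progress on this question.

On a Damek--Ricci space $S$ of dimension $n\ge4$ and homogeneous dimension $Q$, we study the shifted equation
\begin{equation}\label{NLW}
\begin{cases}
\partial_t^2u-(\Delta_S+Q^2/4)\,u=F(u),\\
(u,\partial_tu)|_{t=0}=\bff .
\end{cases}
\end{equation}
Anker, Pierfelice and Vallarino \cite[Theorem 7.2]{APV} proved small data global well--posedness for all powers from $1$ up to a superconformal exponent. In the range \eqref{range}, their case (B), they assume $\sigma\ge C_1$. Other masses and geometries were treated later, for instance in \cite{AP,SSWZ,DW}, but to our knowledge this condition has not been lowered.

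In Section \ref{GWP} we lower it for every $\gamma$ in \eqref{range}. With explicit powers $\gamma_1<\gamma_*<\gT<\gamma_2$ and an explicit function $C_\flat<\CT$, Theorem \ref{main} gives global well--posedness and scattering under the following conditions:
\[
\sigma>C_*\ \ (\gamma\le\gamma_*),\qquad
\sigma>C_\flat\ \ (\gamma_*<\gamma<\gT),\qquad
\sigma>C_2\ \ (\gamma\ge\gT).
\]
The third condition is a global version of Tao's result. The first two are new even locally in $\R^n$. In Section \ref{Ill} we prove norm inflation below $\max\{C_*,C_2\}$, on $S$ and on $\R^n$. Thus the first and third thresholds are optimal for the class \eqref{power}, and Tao's conjecture is false. We do not determine the threshold for $\gamma_*<\gamma<\gT$, nor what happens on the critical curves. The counterexamples are complex valued, as allowed in \cite{Tao}, and do not cover pure powers.

The curve $C_*$ has the following origin. A wave of frequency $\mu^2$ can stay in a light tube of width $1/\mu$ for unit time, and this produces $\CT$. But such a wave is nearly constant along the tube, and so is $F(u)$, which therefore radiates little at frequency $\mu$. To make the source oscillate at rate $\mu$ along the tube, one needs a wave of frequency $\mu^3$.

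The two--scale norms and Lemma \ref{Taolemma} come from \cite{Tao}, where it is also suggested that regularity along null directions might help. Lemma \ref{sector} is a variant of the improved Strichartz estimates of Klainerman--Tataru \cite{KlT}. In Section \ref{Null} we count tubes as in \cite{Co,KRT}, and we separate one dominant direction from a transversal remainder in the spirit of \cite{BG}.

\section{Damek--Ricci spaces}\label{Notation}

A Damek--Ricci space is a one--dimensional solvable extension of a group of Heisenberg type, with a left invariant metric; see \cite[Section 2]{APV}. We use only its homogeneity and the Strichartz estimates recalled in Section \ref{Sobolev}. Real hyperbolic spaces of dimension $n\ge4$ are therefore covered too.

Most of our work takes place in a local model. Choose coordinates near a point in which the Riemannian measure is Lebesgue measure and the metric is Euclidean at the origin. Dilate space and time by a small factor $\tau$, and absorb $\tau^2$ into $F$. For $|x|\le10$, equation \eqref{NLW} becomes
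\begin{equation}\label{local}
\partial_t^2u+\Lambda^2u=F(u),\qquad \Lambda^2=-\Delta_g-V .
\end{equation}
We extend $g$ and $V$ to $\R^n$ so that $\det g=1$, and so that $g$ is Euclidean and $V=0$ for $|x|\ge20$. For small $\tau$, the pair $(g,V)$ is as close as we wish to the flat one in any fixed $C^k$ norm, and $\Lambda^2\ge0$ by Hardy's inequality. By homogeneity the model is the same at every point.

We write $z=(t,x)$, $\bu=(u,\partial_tu)$ and $\Omega=\{|x|\le8\}$. A \emph{free wave} solves the homogeneous equation, and
\[\textstyle \cD G(t)=\int_0^t\frac{\sin(t-t')\Lambda}{\Lambda}\,G(t')\,dt' .\]
Time runs over $[0,1]$ unless otherwise stated.

Throughout, $\gamma$ satisfies \eqref{range}, so $1<\gamma<2$. Put
\[\textstyle
\beta=\frac{(n-1)(\gamma-1)-2}4\in(0,\frac12),\qquad
\sigma_0=\frac{n-3}{2(n-1)},\qquad r_0=\frac1{\sigma_0},\qquad r=\frac2{2-\gamma}.
\]
Then
\begin{equation}\label{ident}\textstyle
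C_2=\frac{\delta-\beta}{\gamma-1},\qquad \sigma_0=\frac{2n}{n-1}\beta-\delta,\qquad \delta=n(\frac12-\frac1r)-\frac32 .
\end{equation}
Frequencies $\lambda,\mu\ge1$ and lengths $\ell,T\le1$ are dyadic. We write $A\lessapprox B$ if $A\lesssim\mu^\eps B$ for every $\eps>0$; in Lemma \ref{select}, $\mu$ is replaced by $1/T$. A term is \emph{negligible} if it is smaller than any negative power of the large parameter.

\section{Sobolev spaces and global linear estimates}\label{Sobolev}

Let $D=(-\Delta_S-Q^2/4)^{1/2}$ and $\widetilde D=(1+D^2+Q^2/4)^{1/2}$. The data space of \cite{APV} is
\[
\cH^\sigma=H^{\sigma-\frac12,\frac12}\times H^{\sigma-\frac12,-\frac12},\qquad H^{a,b}=\widetilde D^{-a}D^{-b}L^2(S).
\]
The linear group $\mathbf U(t)$ acts isometrically on it. By \cite[Theorem 6.2]{APV}, or \cite{APV2} for hyperbolic spaces, free waves satisfy
\begin{equation}\label{Str}\textstyle
\|u\|_{L^q(\R\times S)}\lesssim\|\bu(0)\|_{\cH^{a}},\qquad 2<q\le\frac{2(n+1)}{n-1},\quad a\ge\frac{n+1}2(\frac12-\frac1q).
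\end{equation}
For $q=\frac{2(n+1)}{n-1}$, the same theorem says that the Duhamel operator maps $L^{q'}(\R\times S)$ into $L^q(\R\times S)$.

Let $E^s=H^s\times H^{s-1}$. Fix a uniformly smooth and uniformly locally finite partition of unity $(\chi_k)$ on $S$, with each $\chi_k$ supported in the ball $|x|\le1$ of a local model. Set $\|\bff\|_{q,s}=(\sum_k\|\chi_k\bff\|_{E^s}^q)^{1/q}$.

We shall use twice the Christ--Kiselev lemma \cite{CK}. It states that an integral operator bounded from $L^p_t$ to $L^q_t$, with $p<q$ and Banach space values, remains bounded when restricted to $t'<t$. Time may be continuous or discrete.

\begin{lemma}\label{global}
Let $s<\sigma<s'$ and let $q>2$ be close enough to $2$. Then
\begin{align}
\big\|\,\|\mathbf U(j\tau)\bff\|_{q,s}\big\|_{\ell^q_j}&\lesssim\|\bff\|_{\cH^\sigma},\label{G1}\\
\big\|\textstyle\sum_i\mathbf U(-i\tau)\bff_i\big\|_{\cH^\sigma}&\lesssim\big\|\,\|\bff_i\|_{q',s'}\big\|_{\ell^{q'}_i},\label{G2}\\
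\big\|\,\|\textstyle\sum_{i<j}\mathbf U((j-i-1)\tau)\bff_i\|_{q,s}\big\|_{\ell^q_j}&\lesssim\big\|\,\|\bff_i\|_{q',s'}\big\|_{\ell^{q'}_i}.\label{G3}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{Str} to $\widetilde D^su$ and $\widetilde D^{s-1}\partial_tu$. This bounds $\bu$ in $L^q(\R;H^s_q\times H^{s-1}_q)$. The $H^s_q$ norm of $h$ is equivalent to $(\sum\|\chi_kh\|_{H^s_q}^q)^{1/q}$ by \cite[Chapter 7]{Tr}, and $\|\chi_kh\|_{H^s}\lesssim\|\chi_kh\|_{H^s_q}$. Finite speed of propagation gives $\|\bu(j\tau)\|_{q,s}\lesssim\|\bu(t)\|_{q,s}$ for $|t-j\tau|\le\tau$. This proves \eqref{G1}.

The invariant form $\int(f_0h_1-f_1h_0)$ puts $\cH^\sigma$ and $\cH^{1-\sigma}$ in duality, so \eqref{G2} is dual to \eqref{G1}. Finally \eqref{G3} follows from the Christ--Kiselev lemma.
\end{proof}

In the local model we use the two--scale norms of \cite{Tao}. With $K$ running over the dyadic cubes of side $\ell$, let
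\[\textstyle
\|f\|_{Y_\ell^{\rho,p}}=\big(\sum_K\|f\|_{L^p(K)}^\rho\big)^{1/\rho},\qquad
X_\ell^\kappa=L_t^{1/\kappa}Y_\ell^{\rho,2}\quad\text{with }\frac1\rho=\frac12-\frac{2\kappa}{n-1}.
\]
For $0\le k\le\beta$ define $\rho_k\in[r_0,r]$ by $\frac1{\rho_k}=\frac1r+\frac{2k}{n-1}$. H\"older's inequality gives
\begin{equation}\label{Holder}
\big\||u|^{\gamma-1}v\big\|_{L^{1/k}Y_\ell^{\rho_k',r'}}\le\|u\|_{X_\ell^\kappa}^{\gamma-1}\|v\|_{X_\ell^\kappa},\qquad k=\gamma\kappa\le\beta .
\end{equation}

\section{Kernel estimates}\label{Kernel}

Let $1=\sum P_\lambda$ be a Littlewood--Paley decomposition for $\Lambda$. The low frequency piece is smoothing and causes no difficulty below. Let $U_\lambda(t)=\chi(\Lambda/\lambda)e^{it\Lambda}$, where $\chi\in C_c^\infty(0,\infty)$ may change from line to line.

We recall the classical parametrix for $|t|\le4$; see \cite[Chapter 4]{So} and \cite[Chapter 10]{Zw}. The solution of $\partial_t\varphi=|\nabla_x\varphi|_g$ with $\varphi|_{t=0}=x\cdot\xi$ is homogeneous of degree one in $\xi$, and
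\begin{equation}\label{phase}
\varphi(z,\xi)=x\cdot\xi+t|\xi|+t\,\varphi_1(z,\xi).
\end{equation}
On $|\xi|=1$ the function $\varphi_1$ has bounded derivatives and is small in $C^4$. Set
\[\textstyle W_bf(z)=\int e^{i\varphi(z,\xi)}\,b(z,\xi)\,\hat f(\xi)\,d\xi .\]
Up to a negligible smoothing operator, $U_\lambda=W_{a_\lambda}$, where $a_\lambda$ is a symbol of order $0$ supported in $|\xi|\asymp\lambda$. By stationary phase, the kernel of $U_\lambda(t)$ is
\begin{equation}\label{kernel}
O\big(\lambda^n(1+\lambda|t|)^{-\frac{n-1}2}(1+\lambda|\operatorname{dist}(x,y)-|t||)^{-\infty}\big).
\end{equation}
Hence, for $p=1,2$, its $L^p$ norm in either variable over a cube of side $\ell$ is
\begin{equation}\label{cube}
O\big(\lambda^n(1+\lambda|t|)^{-\frac{n-1}2}\min\{\ell^n,\ell^{n-1}/\lambda\}^{1/p}\big).
\end{equation}

For a unit vector $\omega$, let $L_\omega=\partial_t-\nabla_g\varphi/|\nabla_g\varphi|_g$, the phase being evaluated at $\xi=\omega$. Then $L_\omega\varphi(z,\xi)=|\nabla_x\varphi|_g(1-\cos\theta)$, where $\theta$ is the angle between $\nabla_x\varphi(z,\xi)$ and $\nabla_x\varphi(z,\omega)$. With $\vartheta=|\xi/|\xi|-\omega|$, this gives
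\begin{equation}\label{L}
L_\omega\varphi\asymp|\xi|\vartheta^2,\qquad|\partial_z^i\partial_\xi^jL_\omega\varphi|\lesssim|\xi|^{1-|j|}\vartheta^{(2-|j|)_+}.
\end{equation}
The integral curves of $L_\omega$ are the \emph{rays} $\nabla_\xi\varphi(z,\omega)=\mathrm{const}$. Along a ray of direction $\omega'$, the vector $\nabla_\xi\varphi(z,\omega)$ has derivative $\nabla_\xi L_{\omega'}\varphi(z,\omega)$. This differs from $\omega-\omega'$ by at most $\frac12|\omega-\omega'|$. So two rays of directions $\omega,\omega'$ are within distance $\ell$ only during a time $O(\ell/|\omega-\omega'|)$.

An amplitude $b$ is \emph{of type} $(\lambda,\phi,T)$ if it is supported in $|\xi|\asymp\lambda$, within an angle $O(\phi)$ of some direction, and if
\[|\partial_z^i\partial_\xi^jb|\lesssim T^{-|i|}(\lambda\phi)^{-|j|}.\]
We denote by $B=J\times K$ the dyadic space--time cubes of side $T$, and by $B^*=J^*\times K^*$ their triples.

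\begin{lemma}\label{osc}
Let all amplitudes be of type $(\lambda,\phi,T)$, and let $\eps>0$.
\begin{itemize}
\item[(i)] The kernel of $W_b(t)W_{b'}(t')^*$ is
$O(\lambda^n\phi^{n-1}(1+\lambda\phi^2|t-t'|)^{-\frac{n-1}2})$.
If $|x-x'|\ge2|t-t'|$, it is $O(\lambda^n(1+\lambda\phi|x-x'|)^{-\infty})$.
\item[(ii)] If $b,b'$ are supported within distance $O(T)$ of $K$, the kernel of $W_b(t)^*W_{b'}(t)$ on the Fourier side is $O(T^n(1+T|\xi-\xi'|)^{-\infty})$.
\item[(iii)] If each $b_K$ is supported within distance $O(T)$ of $K$, and $\lambda\phi T\ge\lambda^\eps$, then
$\sum_K\sup_{t\in J^*}\|W_{b_K}f(t)\|_2^2\lesssim\|f\|_2^2$.
\item[(iv)] Let $\omega$ be the direction of $b$, let $|t|\le t_0$ and $\lambda t_0\phi^2\ge\lambda^\eps$. The kernel of $W_b(t)$ at $(x,y)$ is $O(\lambda^{-\infty}(1+|x-y|)^{-\infty})$ unless $|\nabla_\xi\varphi(z,\omega)-y|\lesssim t_0\phi$.
\end{itemize}
\end{lemma}

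\begin{proof}
(i) By \eqref{phase}, the phase on the unit sphere is $(x-x')\cdot\omega+t-t'$, up to an error which is small in $C^3$ compared with $|z-z'|$. If $|x-x'|\ge\frac12|t-t'|$, it has two nondegenerate critical points, and we use stationary phase in $\omega$. Otherwise we integrate by parts in $|\xi|$. For the second bound, the $\xi$--gradient of the phase has size $|x-x'|$ and we integrate by parts.

(ii) Integrate by parts in $x$. The gradient of $\varphi(z,\xi)-\varphi(z,\xi')$ has size $|\xi-\xi'|$, and its higher derivatives are $O(|\xi-\xi'|)$.

(iii) Choose times $t_K\in J^*$. Each $W_{b_K}(t_K)$ is bounded on $L^2$, by (ii) and Schur's test. By (i), $W_{b_K}(t_K)W_{b_{K'}}(t_{K'})^*$ is negligible, summably in $K'$, when $\operatorname{dist}(K,K')\gg T$.

(iv) For $|j|\ge2$ we have $\partial_\xi^j\varphi=O(t_0\lambda^{1-|j|})$. Thus $\nabla_\xi\varphi$ varies by $O(t_0\phi)$ on the support of $b$. Outside the stated region, each integration by parts gains $(\lambda t_0\phi^2)^{-1}$.
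\end{proof}

\section{Two--scale Strichartz estimates}\label{Strichartz}

Put $\Gamma(\lambda,\ell)=\min\{1,\ \lambda\ell^2,\ \lambda^{\frac{n+1}{n-1}}\ell^{\frac{2n}{n-1}}\}$.

\begin{lemma}\label{Taolemma}
For $0\le\kappa<\frac12$, we have $\|U_\lambda f\|_{X_\ell^\kappa}\lesssim\Gamma(\lambda,\ell)^\kappa\|f\|_2$.
\end{lemma}

\begin{proof}
The bound $1$ follows from energy conservation. Let $\Gamma'$ be the minimum of the other two terms. By \eqref{cube} and Schur's test, $U_\lambda(t)$ maps $Y_\ell^{1,2}$ into $Y_\ell^{\infty,2}$ with norm $O((\Gamma'/|t|)^{\frac{n-1}2})$. Interpolation with $L^2$ gives the bound $(\Gamma'/|t|)^{2\kappa}$ at the required exponent. We conclude by $TT^*$ and the Hardy--Littlewood--Sobolev inequality.
\end{proof}

\begin{lemma}\label{sector}
Let $N\ge1$, $\phi=N^{-1/2}$, $T\asymp N\mu^{\eps-1}\lesssim1$ and $\Theta=\mu^n\phi^{n-1}$. For each cube $B$ let $b_B$ be of type $(\mu,\phi,T)$ and supported in $B^*$, with a direction that may depend on $B$. Set $\mathcal Wh=\sum_B|W_{b_B}h|$. If $r_0\le\rho\le p\le\infty$ and $\|h\|_2\le1$, then
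\[
\|\mathcal Wh\|_{L^2Y_T^{\rho,p}}\lessapprox(N/\mu)^{\frac12}\,\Theta^{\frac12-\frac1p}.
\]
The same bound, multiplied by $N^{\frac{n-1}2(\frac1\rho-\frac1p)}$, holds in $L^2Y_{1/\mu}^{\rho,p}$. In particular, for $0\le k\le\beta$,
\begin{equation}\label{sect}
\|\mathcal Wh\|_{L^2Y_T^{\rho_k,r}}\lessapprox\mu^{1+\delta}N^{-\beta},\qquad
\|\mathcal Wh\|_{L^2Y_{1/\mu}^{\rho_k,r}}\lessapprox\mu^{1+\delta}N^{k-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
After splitting into $O(1)$ families with disjoint supports, we may consider $W=W_b$ with $b=\sum b_B$. By Lemma \ref{osc}(iii), $W(t)$ is bounded on $L^2$.

Moreover $W(t)$ maps $L^2$ into $Y_\ell^{2,\infty}$ with norm $O(\Theta_\ell^{1/2})$, where $\Theta_T=\Theta$ and $\Theta_{1/\mu}=\mu^n$. For $\ell=T$ this follows from $TT^*$ and Lemma \ref{osc}(i). For $\ell=1/\mu$ it follows from Sobolev's inequality on each cube, since $\mu^{-|i|}\partial_x^iW$ has the same form as $W$.

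Hence $W(t)W(t')^*$ maps $Y_\ell^{2,a'}$ into $Y_\ell^{2,a}$ with norm $O(\Theta_\ell^{1-2/a})$, for $2\le a\le\infty$. Take $a=2p/\rho$ and interpolate with the $L^1\to L^\infty$ bound of Lemma \ref{osc}(i). The norm from $Y_\ell^{\rho',p'}$ to $Y_\ell^{\rho,p}$ is then at most a constant times
\[
\Theta^{1-\frac2\rho}\,\Theta_\ell^{\frac2\rho-\frac2p}\,(1+\mu|t-t'|/N)^{-(n-1)(\frac12-\frac1\rho)} .
\]
The decay exponent is at least $1$, so Schur's test in time concludes the proof.
\end{proof}

Part (ii) of the next theorem shows that, when $\beta_0>0$, the Duhamel term concentrates less than a general free wave of the same energy.

\begin{theorem}\label{Duhamel}
Let $\gamma\kappa+\beta_0=\beta$ with $0\le3\beta_0\le\kappa$. Let $G$ be supported in $[0,t_1]\times\Omega$ with $|G|\le|u|^{\gamma-1}|v|$, and set
$M=t_1^{\frac12-\beta}\|u\|_{X_{1/\mu}^\kappa}^{\gamma-1}\|v\|_{X_{1/\mu}^\kappa}$.
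\begin{itemize}
\item[(i)] The Cauchy data of $P_\mu\cD G$ are $\lessapprox\mu^{s+\delta}M$ in $C_tE^s$, for every $s$.
\item[(ii)] Uniformly in $\ell$,
\[\|P_\mu\cD G\|_{X_\ell^\kappa}\lessapprox\mu^\delta M\max\{\ell^2,\mu^{-1}\}^{\beta_0}\min\{1,\mu\ell^2\}^\kappa.\]
If $\beta_0=0$, the last factor may be replaced by $\Gamma(\mu,\ell)^\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\rho=\rho_{\gamma\kappa}$, so that $\frac12-\frac1\rho=\frac{1+2\beta_0}{n-1}$, and let $\frac1p=\frac12-\beta_0$. We may replace $G$ by $\chi(\Lambda/\mu)G$. By \eqref{Holder} and \eqref{kernel} at $t=0$, this function satisfies
\begin{equation}\label{Gbound}
\|G\|_{L^pL^{\rho'}}\lesssim\mu^{n(\frac1\rho-\frac1r)}M .
\end{equation}
Lemma \ref{sector} with $N=1$ gives $\|U_\mu h\|_{L^2L^\rho}\lessapprox\mu^{n(\frac12-\frac1\rho)-\frac12}\|h\|_2$. Duality and \eqref{ident} yield (i).

For (ii), split $\mu P_\mu\cD$ into pieces $\cD_T$, $1/\mu\le T\le1$, on which $T/2<t-t'\le T$. The first piece covers $0<t-t'\le1/\mu$. Lemmas \ref{Taolemma} and \ref{sector} and the Christ--Kiselev lemma give
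\begin{equation}\label{endA}
\|\cD_TG\|_{X_\ell^{\kappa'}}\lessapprox\mu^{\frac n{n-1}-\frac12}\,\Gamma(\mu,\ell)^{\kappa'}\|G\|_{L^2L^{r_0'}},\qquad0\le\kappa'<\tfrac12 .
\end{equation}
This settles the case $\beta_0=0$. We claim that
\begin{equation}\label{endB}
\|\cD_TG\|_{L^\infty Y_\ell^{\infty,2}}\lessapprox\mu^{\frac{n-1}2}T^{-\frac{n-2}2}\ell^{\frac{n-3}2}\min\{1,\mu\ell^2\}^{\frac12}\|G\|_{L^2L^1}.
\end{equation}
By duality, we must bound $U_\mu h$ in $L^2L^\infty$ over $|t|\asymp T$, where $\|h\|_2=1$ and $h$ is supported in a cube of side $\ell$. If $\mu\ell^2\le1$, it suffices to use \eqref{cube} with $p=2$.

If $\mu\ell^2>1$, decompose $h$ in frequency into sectors of aperture $\phi=\min\{1,\mu^\eps\ell/T\}$. Note that $\phi\ge\mu^{\eps-1/2}$. By \eqref{phase}, $|\nabla_\xi\varphi(z,\omega)-\nabla_\xi\varphi(z,\omega')|\asymp|t||\omega-\omega'|$. So, by Lemma \ref{osc}(iv), only $O(1)$ sectors contribute at each point $z$. Apply Lemma \ref{sector} with $\rho=p=\infty$ to each sector and sum in $\ell^2$. We get the bound $\mu^{\frac{n-1}2}\phi^{\frac{n-3}2}$, which implies \eqref{endB}.

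Now let $\vartheta=\frac{4\beta_0}{n-3}<1$, and define $\kappa'$ by $\kappa=(1-\vartheta)\kappa'+\vartheta\frac{n-1}4$. The hypotheses ensure that $0\le\kappa'<\frac12$. Interpolate \eqref{endA} and \eqref{endB} with weights $1-\vartheta$ and $\vartheta$. This produces the spatial exponents of $L^{\rho'}$ and $X_\ell^\kappa$, with constant
\[
\lessapprox\mu^{n(\frac12-\frac1\rho)-\frac12}\,T^{-\vartheta\frac{n-2}2}\max\{\ell^2,\mu^{-1}\}^{\beta_0}\min\{1,\mu\ell^2\}^\kappa .
\]
Restrict $G$ to a time interval of length $T$; then $\cD_TG$ lives on an interval of length $2T$. H\"older's inequality in time gains $T^{\vartheta\frac{n-1}4}$ on the output and $T^{\beta_0}$ on the input. Together these cancel the negative power of $T$. Since $p\le1/\kappa$, we can sum over the intervals. Summing over $T$ and using \eqref{Gbound} proves (ii).
\end{proof}

\section{Regularity along null directions}\label{Null}

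For $s>0$ set
\[\textstyle e=\delta-(2\gamma-1)s,\qquad m=\beta-\gamma s,\qquad c_\gamma=\frac{(3n-2)\gamma}2 .\]
Thus $e<0$ means $s>\CT$, and $e<s$ means $s>C_*$. When $m>0$, define
\[\textstyle d_1=\min\big\{s,\frac m{c_\gamma}\big\},\qquad d_2=d_1\min\big\{1,\frac m{\gamma s+d_1}\big\}.\]
In this section $m>0$, and $u$ is a free wave with $\|\bu(0)\|_{E^s}\le1$, supported in $\Omega$ for $0\le t\le1$. We consider only cubes which meet $[0,1]\times\Omega$. By Lemma \ref{Taolemma},
\begin{equation}\label{basic}
\|u\|_{X_\ell^\kappa}\lesssim\ell^{2s}(1+|\log\ell|),\qquad s\le\kappa<\tfrac12 .
\end{equation}
The next lemma improves this bound after removing, in each cube, a function which is nearly constant along one family of rays.

\begin{lemma}\label{select}
Let $\kappa=\beta/\gamma$. For each cube $B$ of side $T$ there are a direction $\omega_B$ and a smooth function $u_B$ such that
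\[
R=\sum_B\mathbf 1_{B^*}\big(|u-u_B|+T|L_{\omega_B}u_B|\big)\quad\text{satisfies}\quad\|R\|_{X_T^\kappa}\lessapprox T^{2s+d_1}.
\]
\end{lemma}

\begin{proof}
The part of $u$ of frequency $\lambda$ is the sum of a wave $U_\lambda f_\lambda$, with $\|f_\lambda\|_2\lesssim\lambda^{-s}$, and of the conjugate of such a wave. Since $L_\omega$ is real, the conjugates only add a sign to the index $\nu$ below, and we omit it.

\emph{Step 1: extreme frequencies.} Put
\[
\zeta=\tfrac{2\kappa}{n-1}\le\tfrac14,\qquad\lambda_0=T^{-\frac{6(n-1)}{3n-2}},\qquad\eta_\lambda=\max\{\lambda_0^{-1/6},\,T\lambda^{1/3}\}.
\]
Note that $d_1=\min\{s,\frac{2(\kappa-s)}{3n-2}\}$ and
\[
(\lambda_0T^2)^\kappa\lambda_0^{-s}=\lambda_0^{-s-\zeta/6}=T^{2s+\frac{2(\kappa-s)}{3n-2}} .
\]
By Lemma \ref{Taolemma}, the frequencies $\lambda<\lambda_0$ and $\lambda>T^{-3}$ contribute $O(T^{2s+d_1})$ to $\|u\|_{X_T^\kappa}$. We leave them in $u-u_B$. The logarithm of $\lambda^{-s}\eta_\lambda^\zeta$ is convex in $\log\lambda$. Checking the two endpoints gives
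\begin{equation}\label{middle}
\lambda^{-s}\eta_\lambda^\zeta\le T^{2s+d_1}\qquad(\lambda_0\le\lambda\le T^{-3}).
\end{equation}
From now on $\lambda$ lies in this range, which contains $O(|\log T|)$ dyadic values.

\emph{Step 2: local masses.} Split $f_\lambda=\sum f_\nu$ smoothly in frequency into sectors of aperture $\lambda^{-1/3}$ and directions $\omega_\nu$. The index $\nu$ also records the frequency $\lambda_\nu$. Set
\[
u_\nu=W_{a_\lambda}f_\nu,\qquad M_{B,\nu}=\sup_{t\in J^*}\|\chi_Ku_\nu(t)\|_2^2,
\]
where $\chi_K$ is a bump function at scale $T$, equal to $1$ on $K^*$. Observe that $\lambda^{2/3}T\ge T^{-\frac{n-2}{3n-2}}$. By Lemma \ref{osc}(ii), the functions $\chi_Ku_\nu(t)$ belonging to nonadjacent sectors of the same frequency are orthogonal up to negligible errors. By Lemma \ref{osc}(iii), for each $J$,
\begin{equation}\label{l1}
\sum_KM_{J\times K,\nu}\lesssim\|f_\nu\|_2^2 .
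\end{equation}
Fix a large constant $A$. We say that $\nu$ is \emph{far from} $\omega$ if $|\omega_\nu-\omega|>A\lambda_\nu^{-1/3}$.

\emph{Step 3: a bilinear estimate.} If $\lambda=\lambda_\nu\le\lambda_{\nu'}$ and $\nu$ is far from $\omega_{\nu'}$, we claim that
\begin{equation}\label{bil}
\sum_BT\,M_{B,\nu}M_{B,\nu'}\lessapprox\eta_\lambda\|f_\nu\|_2^2\|f_{\nu'}\|_2^2 .
\end{equation}
Take a dyadic $\ell\asymp T^{-\eps}\eta_\lambda\lambda^{-1/3}$, so that $\ell\gtrsim T^{-\eps}\max\{T,\lambda^{-1/2}\}$. If $\ell>\lambda^{-1/3}$, then \eqref{bil} follows from \eqref{l1}.

Otherwise, let $\pi_\iota$ be Fourier multipliers on sectors of aperture $\ell$ with $\sum\pi_\iota^2=1$, and let $K'$ run over the cubes of side $\ell$. Decompose $f_\nu$ into packets $\pi_\iota(\mathbf 1_{K'}\pi_\iota f_\nu)$, with weights $\|\mathbf 1_{K'}\pi_\iota f_\nu\|_2^2$. The weights add up to $\|f_\nu\|_2^2$. The squared norm of any partial sum of packets is at most the sum of its weights. By Lemma \ref{osc}(iv), each packet evolves, up to negligible errors, in a tube of width $O(\ell)$ around a ray whose direction lies in the sector $\iota$.

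Let $\widetilde B=\widetilde J\times\widetilde K$ be a cube of side $\ell$, and let $J\subset\widetilde J$. Apply Lemma \ref{osc}(iii) to the sum of the packets whose tubes pass within $O(\ell)$ of $\widetilde B$. It shows that $\sum_{K\subset\widetilde K}M_{J\times K,\nu}$ is bounded by a constant times their total weight $M_{\widetilde B}$, up to a negligible error. Define $M'_{\widetilde B}$ in the same way from $f_{\nu'}$, with the same $\ell$.

The left side of \eqref{bil} is then $\lesssim\ell\sum_{\widetilde B}M_{\widetilde B}M'_{\widetilde B}$. The directions of two tubes from the two families differ by at least $\lambda^{-1/3}$. So both tubes pass near at most $O(\lambda^{1/3})$ common cubes $\widetilde B$. This proves \eqref{bil}.

\emph{Step 4: choice of the direction.} Let $\widetilde M_{B,\nu}=\lambda_\nu^{2s}\eta_{\lambda_\nu}^{-1/2}M_{B,\nu}$. Let $Z_B^2$ be the sum of $\widetilde M_{B,\nu}\widetilde M_{B,\nu'}$ over all pairs as in Step 3. Since $\eta_\lambda$ is nondecreasing in $\lambda$, \eqref{bil} gives $\sum_BTZ_B^2\lessapprox1$. We choose $\omega_B$ so that
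\begin{equation}\label{choice}
\sum_{\nu\text{ far from }\omega_B}\widetilde M_{B,\nu}\le2Z_B .
\end{equation}
If $\sum_\nu\widetilde M_{B,\nu}\le Z_B$, any direction will do. Otherwise let $\lambda_B$ be the largest frequency such that $\sum_{\lambda_\nu\ge\lambda_B}\widetilde M_{B,\nu}>Z_B$. The indices with $\lambda_\nu>\lambda_B$ contribute at most $Z_B$ to \eqref{choice}.

Now take $\omega_B=\omega_{\nu'}$, with $\nu'$ chosen at random among the indices with $\lambda_{\nu'}\ge\lambda_B$, with probability proportional to $\widetilde M_{B,\nu'}$. By the definition of $Z_B$, the expected contribution of the indices with $\lambda_\nu\le\lambda_B$ is at most $Z_B$. So some choice satisfies \eqref{choice}.

\emph{Step 5: conclusion.} Let $u_B$ be the sum of the $u_\nu$ with $\nu$ not far from $\omega_B$. Let $y_{B,\lambda}^2$ be the sum of $M_{B,\nu}$ over the far indices of frequency $\lambda$. By Step 2, $y_{B,\lambda}$ controls the $L^2(K^*)$ norm of the corresponding part of $u-u_B$ on $J^*$. By \eqref{l1} and \eqref{choice},
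\[
\sup_J\sum_Ky_{B,\lambda}^2\lesssim\lambda^{-2s},\qquad\sum_BT\,y_{B,\lambda}^4\lessapprox\lambda^{-4s}\eta_\lambda .
\]
Apply H\"older's inequality with weights $1-4\zeta$ and $4\zeta$. It bounds $y_{B,\lambda}$ by $\lambda^{-s}\eta_\lambda^\zeta$ in $L_t^{1/\zeta}\ell_K^\rho$, where $\frac1\rho=\frac12-\zeta$. As $\zeta\le\kappa$, this controls the $X_T^\kappa$ norm.

Finally, by \eqref{L}, the part of $\chi_KL_{\omega_B}u_B$ of frequency $\lambda$ is $\lambda^{1/3}W_bf_\lambda$, with $b$ of type $(\lambda,\lambda^{-1/3},T)$. By Lemma \ref{osc}(iii), it contributes $O(T\lambda^{1/3-s})=O(\eta_\lambda^\zeta\lambda^{-s})$ to $\|R\|_{X_T^\kappa}$. We conclude by \eqref{middle}.
\end{proof}

\begin{theorem}\label{null}
The Cauchy data of $P_\mu\cD F(u)$ are $\lessapprox\mu^{e-d_2}$ in $C_tE^s$.
\end{theorem}

\begin{proof}
By duality and complex conjugation, it suffices to prove that
\begin{equation}\label{goal}
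\Big|\int_0^{t_1}\!\!\int F(u)\,w\,dz\Big|\lessapprox\mu^{1+\delta-2\gamma s-d_2}
\end{equation}
for $w=W_{a_\mu}h$, $\|h\|_2=1$ and $t_1\le1$.

For $0\le j\le j_0$ let $N_j=4^j$, $\phi_j=2^{-j}$ and $T_j\asymp N_j\mu^{\eps-1}$. Here $j_0$ is chosen so that $N_{j_0}\asymp\mu^{d_1/(\gamma s+d_1)}\le\mu^{1/2}$. Apply Lemma \ref{select} at each scale $T_j$, and take a smooth partition of unity $(\chi_B)$ subordinate to the cubes $B^*$ of that scale. Let $\Pi_B(\xi)$ be a smooth cutoff, equal to $1$ for $|\xi/|\xi|-\omega_B|\le2\phi_j$ and to $0$ beyond $3\phi_j$. Set
\[
w_j=\sum_{B\text{ of side }T_j}\chi_BW_{a_\mu\Pi_B}h,\qquad\text{so that }w_0=w .
\]
Use \eqref{Holder} and \eqref{basic} with $\kappa=s$ and $\ell=1/\mu$, and the second bound in \eqref{sect}. They show that $w_{j_0}$ contributes $\lessapprox\mu^{1+\delta-2\gamma s}N_{j_0}^{-m}$. This is acceptable, since $N_{j_0}^{-m}\lesssim\mu^{-d_2}$.

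Next, with $B$ and $B'$ of sides $T_j$ and $T_{j-1}$, the amplitude of $w_{j-1}-w_j$ is
\[
\sum_{B,B'}\chi_B\chi_{B'}a_\mu\big[(1-\Pi_B)\Pi_{B'}-(1-\Pi_{B'})\Pi_B\big].
\]
Thus we have to treat $O(1)$ families of amplitudes $b_B$ at one of these two scales, which we denote by $(N,\phi,T)$. Each $b_B$ is of type $(\mu,\phi,T)$, is supported in $B^*$, and \emph{vanishes within an angle $\phi$ of $\omega_B$}.

Suppose first that $B^*$ lies in $\{0<t<t_1\}$, and write $L=L_{\omega_B}$. On the support of $b_B$ we have $L\varphi\gtrsim\mu\phi^2\asymp\mu^\eps/T$, by \eqref{L}. We solve
\[
L^t(e^{i\varphi}\,T\tilde b_B)=e^{i\varphi}(b_B+\text{negligible})
\]
by successive division by $L\varphi$, each step gaining $\mu^{-\eps}$. The resulting $\tilde b_B$ has the same type and support as $b_B$. Up to a negligible error,
\[
\int F(u)W_{b_B}h=\int\big(F(u)-F(u_B)\big)W_{b_B}h+T\int L\big(F(u_B)\big)W_{\tilde b_B}h .
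\]
Since $u_B$ is smooth, \eqref{power} gives $|L(F(u_B))|\lesssim|u_B|^{\gamma-1}|Lu_B|$ almost everywhere. The sum over $B$ is therefore bounded by two integrals of the form $\int(|u|+R)^{\gamma-1}R\,\mathcal Wh$. By \eqref{Holder} with $\kappa=\beta/\gamma$, together with \eqref{basic}, Lemma \ref{select} and the first bound in \eqref{sect}, these integrals are
\begin{equation}\label{scale}
\lessapprox T^{2\gamma s+d_1}\mu^{1+\delta}N^{-\beta}.
\end{equation}

The remaining cubes occupy a time set of measure $O(T)$. There we use \eqref{Holder} directly with $\kappa=s$, and H\"older's inequality in time gains $T^{\frac12-\gamma s}$. As $\frac12-\gamma s>m\ge d_1$, we obtain \eqref{scale} again.

Up to a factor $\mu^{O(\eps)}$, \eqref{scale} equals $\mu^{1+\delta-2\gamma s}\,\mu^{-d_1}N^{\gamma s+d_1-m}$. For $1\le N\le N_{j_0}$ we have
\[\mu^{-d_1}N^{\gamma s+d_1-m}\lesssim\max\{\mu^{-d_1},N_{j_0}^{-m}\}\asymp\mu^{-d_2}.\]
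Summing over $j$ proves \eqref{goal}.
\end{proof}

\section{GWP results for the NLW equation on $S$}\label{GWP}

The powers and the curve mentioned in the introduction are
\[
\gamma_*=1+\frac{9n-4}{3n^2-2n+2},\qquad\gT=1+\frac{\sqrt{(n-1)^2+32}-(n-1)}4,
\]
\[
C_\flat(\gamma)=\CT(\gamma)-\frac{(\beta-\gamma\,\CT(\gamma))^2}{(2\gamma-1)\,c_\gamma\,\beta}.
\]
Direct computation shows that
\begin{equation}\label{equiv}\textstyle
\gamma\le\gamma_*\iff\beta\ge\frac{3n}4\delta,\qquad
\gamma<\gT\iff\beta>\gamma\CT\iff\CT>C_2,
\end{equation}
and that $\max\{C_2,\CT\}<C_1<\sigma_0$ on \eqref{range}. In particular, the values $\sigma\ge\sigma_0$ fall under \cite[Theorem 7.2]{APV}.

Given exponents $\kappa$ and $\alpha$, let $\|u\|_\cX=\sup_\ell\ell^{-\alpha}\|u\|_{X_\ell^\kappa}$. We say that $u\in\cX_{\rm loc}$ if this norm is finite on compact sets, in every local model and on every unit time interval. This condition does not depend on the choice of coordinates.

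\begin{theorem}\label{main}
Let $F$ satisfy \eqref{power} and let $\sigma<\sigma_0$. Assume one of the following:
\begin{itemize}
\item[(B1)] $\gamma_1<\gamma\le\gamma_*$ and $\sigma>C_*(\gamma)$;
\item[(B2)] $\gamma_*<\gamma<\gT$ and $\sigma>C_\flat(\gamma)$;
\item[(B3)] $\gT\le\gamma<\gamma_2$ and $\sigma>C_2(\gamma)$.
\end{itemize}
Then \eqref{NLW} is globally well posed for small data in $\cH^\sigma$. More precisely, there are $\kappa$ and $\alpha$ such that every small $\bff\in\cH^\sigma$ gives rise to a unique solution $u\in\cX_{\rm loc}$ with $\bu\in C_b(\R;\cH^\sigma)$. The map $\bff\mapsto\bu$ is continuous into $C_b(\R;\cH^\sigma)$, and $\mathbf U(-t)\bu(t)$ converges in $\cH^\sigma$ as $t\to\pm\infty$.
\end{theorem}

The proof rests on a smoothing property in the local model.

\begin{prop}\label{loc}
Under the same assumptions there are $s<\sigma<s'$, $\kappa$ and $\alpha$ with the following properties. Let $\bff$ be small in $E^s$ and supported in $|x|\le5$, and let $u_0$ be the free wave with data $\bff$. Then \eqref{local} has a solution $u=u_0+v\in\cX$ on $[0,1]$ with
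\[\|\bv\|_{C_tE^{s'}}\lesssim\|\bff\|_{E^s}^\gamma,\]
and $\bff\mapsto\bv$ is continuous for these norms. Moreover, two solutions which belong to $\cX$ on a backward light cone and have the same data on its base coincide in that cone.
\end{prop}

\begin{proof}
We first check that $s=\sigma$ satisfies one of the two open conditions
\[
\text{(I)}\quad\max\{C_2,\CT\}<s<\sigma_0,\qquad\qquad\text{(II)}\quad m>0\ \text{ and }\ e<d_2 .
\]
By \eqref{equiv}, (I) holds in case (B3) and whenever $\sigma>\CT$. So let $\sigma\le\CT$ and $\gamma<\gT$; then $m>0$. Notice that $e(C_*)=C_*$, and that $m(C_*)\ge c_\gamma C_*$ exactly when $\gamma\le\gamma_*$.

In case (B1), $\gamma\sigma\le\delta\le\beta/3$, so $m\ge2\gamma\sigma$ and $d_2=d_1$. At $s=C_*$ we have $e=s\le m/c_\gamma$. Since $e$ decreases faster than $m/c_\gamma$, we get $e<d_1$ at $s=\sigma$.

In case (B2), $e(\sigma)<m(\CT)^2/(c_\gamma\beta)\le m(C_*)/c_\gamma<C_*$. Hence $\sigma>C_*$ and $d_1=m/c_\gamma$. Then $d_2\ge m^2/(c_\gamma\beta)>e$.

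It is therefore enough to prove the proposition, for each $s$ satisfying (I) or (II), with any $s'$ below a bound which exceeds $s$ and depends continuously on $s$.

\smallskip\noindent
{\bf Case (I).} Take $\beta_0=0$, $\kappa=\beta/\gamma$ and $\alpha_0=\min\{2s,\,s+\kappa,\,\frac{2n}{n-1}\kappa\}$. By \eqref{ident}, condition (I) says exactly that $\gamma\alpha_0-\delta>s$. Choose $\alpha<\alpha_0$ close to $\alpha_0$. Checking the values $\lambda=1,\ell^{-1},\ell^{-2}$ gives
\[\textstyle\sum_\lambda\lambda^{-s}\Gamma(\lambda,\ell)^\kappa\lesssim\ell^\alpha.\]
So Lemma \ref{Taolemma} and Theorem \ref{Duhamel}(ii) yield, for $G$ as in that theorem,
\begin{equation}\label{contr}
\|u_0\|_\cX\lesssim\|\bff\|_{E^s},\qquad
\|\cD G\|_\cX\lesssim t_1^{\frac12-\beta}\|u\|_\cX^{\gamma-1}\|v\|_\cX .
\end{equation}
By \eqref{power}, the map $u\mapsto u_0+\cD F(u)$ is a contraction on a small ball of $\cX$, among functions supported in $|x|\le5+2t$. Theorem \ref{Duhamel}(i) gives the bound on $\bv$ for every $s'<\gamma\alpha-\delta$.

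\smallskip\noindent
{\bf Case (II).} Choose $d$ with $\max\{e,0\}<d<d_2$, and set
\[\textstyle\beta_0=\frac32d,\qquad\kappa=\frac{\beta-\beta_0}\gamma,\qquad\alpha=2s .\]
Since $m\ge5\gamma d$ and $s>d$, we have $\kappa\ge s+\frac72d\ge3\beta_0$. Considering the cases $\mu\ell^2\ge1$ and $\mu\ell^2\le1$ separately, we find
\[
\mu^{d-s}\max\{\ell^2,\mu^{-1}\}^{\beta_0}\min\{1,\mu\ell^2\}^\kappa\le\ell^{2s+d}.
\]
Also $\delta-2\gamma s=e-s<d-s$. Hence Theorem \ref{Duhamel}(ii) can be summed over $\mu$, and it gives \eqref{contr} with an additional factor $\ell^d$ at each scale. The contraction argument applies as before, and now
\begin{equation}\label{better}
\|v\|_{X_\ell^\kappa}\lesssim\ell^{2s+d}\|\bff\|_{E^s}^\gamma .
\end{equation}
Write $v=\cD F(u_0)+\cD(F(u)-F(u_0))$. Apply Theorem \ref{null} to the first term, after normalizing $u_0$; the class \eqref{power} is invariant under $F\mapsto c^{-\gamma}F(c\,\cdot)$. Apply Theorem \ref{Duhamel}(i) and \eqref{better} to the second term. At frequency $\mu$, both terms are $\lessapprox\mu^{e-d}\|\bff\|_{E^s}^\gamma$ in $C_tE^s$. So any $s'<s+d-e$ is allowed, and $d$ may be taken close to $d_2$.

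\smallskip
In both cases $u$ is a Lipschitz function of $\bff$ in $\cX$. By Theorem \ref{Duhamel}(i), $\bv$ is Lipschitz in $C_tE^{s''}$ for $s''<\gamma\alpha-\delta$. Interpolation gives continuity in $C_tE^{s'}$, after decreasing $s'$ slightly.

For uniqueness, multiply both solutions by the indicator function of the cone, and use finite speed of propagation. Then apply \eqref{contr} on successive short time intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By time reversal we consider $t\ge0$. Take $s,s'$ from Proposition \ref{loc}, and $q\le\gamma+1$ as in Lemma \ref{global}. Then $\gamma q'\ge q$.

Suppose that $\|\bff\|_{q,s}$ is small. In each local model, cut off the data outside $|x|\le4$ and apply Proposition \ref{loc}. By uniqueness in cones, these solutions glue to a solution on $[0,\tau]\times S$. It has the form $\bu(t)=\mathbf U(t)\bff+\mathcal N_t(\bff)$, with
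\begin{equation}\label{N}
\sup_{0\le t\le\tau}\|\mathcal N_t(\bff)\|_{q',s'}\lesssim\|\bff\|_{q,s}^\gamma .
\end{equation}
By dominated convergence, $\mathcal N_t(\bff)$ is continuous in $t$ and in $\bff$ for these norms.

Define $\bff_0=\bff$ and $\bff_{j+1}=\mathbf U(\tau)\bff_j+\mathcal N_\tau(\bff_j)$, and let $x_J=(\sum_{j\le J}\|\bff_j\|_{q,s}^q)^{1/q}$. By \eqref{G3} and \eqref{N},
\begin{equation}\label{boot}
x_J\le\big\|\,\|\mathbf U(j\tau)\bff\|_{q,s}\big\|_{\ell^q_{j\ge0}}+Cx_{J-1}^\gamma .
\end{equation}
The first term is $O(\|\bff\|_{\cH^\sigma})$ by \eqref{G1}. If it is small, induction shows that the construction never stops and that $x_J$ is at most twice this term. By \eqref{G2}, the series $\sum_j\mathbf U(-(j+1)\tau)\mathcal N_\tau(\bff_j)$ converges in $\cH^\sigma$. This gives $\bu\in C_b(\R_+;\cH^\sigma)$ and scattering. Uniqueness follows from Proposition \ref{loc}.

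Continuous dependence on bounded time intervals follows from that of $\mathcal N_t$. To make it uniform in time, note that
\[\big\|\,\|\mathbf U(j\tau)\bff_J\|_{q,s}\big\|_{\ell^q_{j\ge0}}\to0\quad\text{as }J\to\infty,\]
by \eqref{G3}, \eqref{N} and the convergence of $\sum\|\bff_j\|_{q,s}^q$. For a fixed large $J$, this quantity is also small for all data close to $\bff$. Restart \eqref{boot} at time $J\tau$ and use \eqref{G2}. It follows that all these solutions stay uniformly close, for $t\ge J\tau$, to the free waves with the same data at time $J\tau$. This completes the proof.
\end{proof}

\begin{remark}
Proposition \ref{loc} applies to the flat metric with $V=0$. Hence (B1) and (B2) also give well--posedness on $[0,1]\times\R^n$ for small data in $H^\sigma\times H^{\sigma-1}$, below the threshold of \cite{Tao}.
\end{remark}

\section{Ill--posedness results}\label{Ill}

Both nonlinearities below satisfy \eqref{power}. The second example is the classical concentration along a ray, included to show that (B3) is optimal on $S$.

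\begin{theorem}\label{ill}
Let $\gamma_1<\gamma<\gamma_2$ and assume one of the following:
\begin{itemize}
\item[(i)] $0\le\sigma<C_*(\gamma)$ and $F(u)=|u|^{\gamma-1}|\Im u|$;
\item[(ii)] $0\le\sigma<C_2(\gamma)$ and $F(u)=i\,|\Re u|^{\gamma-1}\Re u$.
\end{itemize}
For every small $\tau>0$ there are smooth compactly supported data $\bff_\mu\to0$ in $\cH^\sigma$ such that any corresponding solutions $u_\mu\in C([0,\tau];L^2_{\rm loc})$ of \eqref{NLW} satisfy $\|\bu_\mu(\tau)\|_{\cH^\sigma}\to\infty$. The same holds on $\R^n$, with $H^\sigma\times H^{\sigma-1}$ in place of $\cH^\sigma$.
\end{theorem}

\begin{proof}
We work in the local model and ignore the constant $\tau^2$. All functions are supported in $\Omega$. We prove the statement for $E^\sigma$, with power gains which persist when $\sigma$ is slightly changed. By \eqref{G1} and \eqref{G2}, this implies the statement for $\cH^\sigma$. Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors, and let $\eps>0$ be small.

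\smallskip\noindent
{\bf Proof of (i).} \emph{Step 1: the data.} Let $\chi\ge0$ be a nonzero bump function supported in $|y|\le\frac1{10}$. For $\xi$ near $\mathbf e_1$ and $\mu^{2+\eps}\le\lambda\le\mu^4$, geometric optics provides a free wave
\[
Z_{\lambda,\xi}=e^{i\lambda\varphi(z,\xi)}\big[a_0(z,\xi)\,\chi(\mu\nabla_\xi\varphi(z,\xi))+o(1)\big]+O(\mu^{-\infty}).
\]
Here $a_0\asymp1$ is the positive solution of the first transport equation, and the bracket is supported in the tube $|\nabla_\xi\varphi|\le1/\mu$. Indeed, the successive transport equations are integrated along the rays of this tube, and each gains a factor $\mu^2/\lambda$. The data are smooth, compactly supported and $O(\lambda^\sigma\mu^{-n/2})$ in $E^\sigma$.

Put $\lambda_1=\mu^{2+\eps}$, $\lambda_2=\mu^{3+\eps}$ and $\xi_\pm=\mathbf e_1\pm\mu^{-1-\eps/2}\mathbf e_2$. Define $A$, $A'$ and $H$ by
\[
A=\mu^{\frac n2-2\sigma-\eps},\qquad H=A^{\gamma-1}A'=\mu^{\frac{n+3}2-\sigma+\eps}.
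\]
Then $A'=\mu^{\frac n2-3\sigma-2\gamma(C_*-\sigma)+\gamma\eps}\le\mu^{\frac n2-3\sigma-2\eps}$. We take the data of $u_1+iu_2$, where
\[
u_1=A\Re Z_{\lambda_1,\mathbf e_1},\qquad u_2=A'\Re\big(Z_{\lambda_2,\mathbf e_1}+Z_{\lambda_2,\xi_+}+Z_{\lambda_2,\xi_-}\big).
\]
These data are $O(\mu^{-\eps/2})$ in $E^\sigma$. Let $Y=\nabla_\xi\varphi(z,\mathbf e_1)$. Both waves are negligible outside $\mathbb T=\{|Y|\le2/\mu\}$, which has measure $\asymp\mu^{-n}$.

\emph{Step 2: the source term.} Since $F$ is real, any solution has the form $u=u_1+v+iu_2$, with $v=\cD G$ and $G=|u|^{\gamma-1}|u_2|$. The function $G$ is compactly supported and belongs to $L^2$. Let $q=\frac{2(n+1)}{n-1}$ and write $\|v\|_{L^q}=\varrho A|\mathbb T|^{1/q}$. The $L^{q'}\to L^q$ estimate of Section \ref{Sobolev}, which also holds on $\R^n$, shows that $\varrho$ is finite. With H\"older's inequality it gives
\[
\varrho\lesssim HA^{-1}|\mathbb T|^{\frac2{n+1}}(1+\varrho)^{\gamma-1}+O(\mu^{-\infty})(1+\varrho).
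\]
The first coefficient is $\asymp\mu^{\sigma+2\eps-\frac{n-3}{2(n+1)}}$. It tends to $0$, because
\[\textstyle\sigma<C_*(\gamma_2)=\frac{(n+5)(n-3)}{4(n+1)^2}<\frac{n-3}{2(n+1)}.\]
Thus $\varrho\to0$.

Define four phases by $\theta_1=\lambda_1\varphi(z,\mathbf e_1)$, $\theta_2=\lambda_2\varphi(z,\mathbf e_1)$ and $\lambda_2\varphi(z,\xi_\pm)=\theta_2\pm\theta_3+\psi$. Since $\varrho\to0$ and $A'=o(A)$, we have $G=HG_0+\Xi$, where
\[
G_0=(a_0\chi(\mu Y))^\gamma\,|\cos\theta_1|^{\gamma-1}\,|\cos\theta_2+2\cos\theta_3\cos(\theta_2+\psi)| .
\]
The error satisfies $\|\Xi\|_{L^2}=o(H\mu^{-n/2})$ and is negligible outside $\mathbb T$.

The gradients of $\theta_1,\theta_2,\theta_3$ have the distinct sizes $\mu^{2+\eps}$, $\mu^{3+\eps}$, $\mu^{2+\eps/2}$. In contrast, $\psi/\mu=\frac12\partial_{\xi_2}^2\varphi(z,\mathbf e_1)+o(1)$ is bounded in $C^2$ and is $C^1$--close to $t/2$.

Approximate the last two factors of $G_0$ uniformly by trigonometric polynomials in the four phases, and integrate by parts. This shows that, against smooth test functions at scale $1/\mu$, these factors may be replaced by their mean over $\theta_1,\theta_2,\theta_3$, with an error $o(1)$. The mean is a positive multiple of
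\[
p(\psi)=\int_0^{2\pi}\big(1+4\cos^2\theta+4\cos\theta\cos\psi\big)^{1/2}d\theta .
\]
Pair $\theta$ with $\theta+\pi$ and use concavity. We see that $p$ is a strictly decreasing function of $\cos^2\psi$. So its Fourier coefficients $p_k$ vanish for odd $k$, and $p_{\pm2}\ne0$.

\emph{Step 3: the radiated wave.} Choose the cutoff in $U_\mu$ so that $a_\mu=a_0+O(1/\mu)$, as a symbol, for $\mu/2\le|\xi|\le2\mu$. Let $\Phi(\xi)=\int_0^1\!\int e^{i\varphi}a_\mu G\,dz$. Pairing $v$ with the free waves $U_\mu h$ gives
\begin{equation}\label{dual}
\|\Phi\|_2\lesssim\mu^{1-\sigma}\|\bv(1)\|_{E^\sigma}+O(\mu^{-\infty}).
\end{equation}
Take $\chi_1\in C_c^\infty(\frac12,\frac32)$ equal to $1$ on $[\frac34,\frac54]$, and let $\check\chi_1(y)=\int\chi_1(\lambda)e^{i\lambda y}d\lambda$. For $\omega$ in a small fixed cap around $\mathbf e_2$, set
\[
\Psi_\omega(y)=\mu^{-1}\int\Phi(\lambda\omega)\,\chi_1(\lambda/\mu)\,e^{-i\lambda y}\,d\lambda .
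\]
Then $\Psi_\omega(y)$ is the integral of $G$ against
\[a_0\,\check\chi_1\big(\mu(\varphi(z,\omega)-y)\big)+O\big(\mu^{-1}(1+\mu|\varphi(z,\omega)-y|)^{-2}\big).\]
The level sets of $\varphi(\cdot,\omega)$ cross $\mathbb T$ transversally. By Cauchy--Schwarz, the error $\Xi$ and the $O$--term contribute $o(H\mu^{-n-1})$ in $L^2(dy)$.

For the main term, let $y=\varphi(z_0,\omega)$, where $z_0$ lies on the ray $Y=0$ at a time in $[\frac14,\frac34]$. Use the coordinates $(t,Y)$, centred at $z_0$ and dilated by $\mu$. On bounded sets, and up to $o(1)$, the functions $\mu(\varphi-y)$ and $\psi-\psi(z_0)$ become linear forms $c_1t+c_2\cdot Y$ and $c_3t+c_4\cdot Y$. By \eqref{phase}, $(c_1,c_2,c_3,c_4)$ is close to $(1,\mathbf e_2,\frac12,0)$.

Integration in $t$ multiplies the $k$th harmonic of $p$ by $\chi_1(-kc_3/c_1)$, so only $k=-2$ survives. The remaining integral is $\int\chi(Y)^\gamma e^{ic\cdot Y}dY$ with $|c|\le2$, which is bounded away from $0$. The main term therefore has modulus $\gtrsim H\mu^{-n-1}$, uniformly in $\omega$, on an interval of values $y$ of length $\asymp1$.

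Plancherel's theorem in $y$ and integration in $\omega$ now give
\[
\|\Phi\|_2\gtrsim\mu^{\frac{n-1}2}\cdot\mu\cdot H\mu^{-n-1}=\mu^{1-\sigma+\eps}.
\]
By \eqref{dual}, $\|\bv(1)\|_{E^\sigma}\gtrsim\mu^\eps$.

\smallskip\noindent
{\bf Proof of (ii).} Let $\hat h$ be the $L^2$--normalized indicator function of
\[\{\mu\le|\xi|\le2\mu,\ |\xi/|\xi|-\mathbf e_1|\le c\mu^{-1/2}\},\]
with $c$ small. Consider the points $z$ where $|\varphi(z,\mathbf e_1)|\le c/\mu$ and $|\nabla_\xi\varphi(z,\mathbf e_1)|\le\mu^{-1/2}$. They form a set of measure $\asymp\mu^{-\frac{n+1}2}$. On it the phase is $O(c)$, so $\Re U_\mu h\gtrsim\mu^{\frac{n+1}4}$.

Let $u_1$ be the real free wave obtained from $\mu^{-\sigma-\eps}\Re U_\mu h$ by cutting off the data outside $|x|\le4$. Its data are $O(\mu^{-\eps})$ in $E^\sigma$. The only solution with these data is $u_1+iv$, where $v=\cD(|u_1|^{\gamma-1}u_1)$. Pairing $v$ with $u_1$ gives
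\[
\|\bv(1)\|_{E^\sigma}\gtrsim\frac{\int|u_1|^{\gamma+1}dz}{\|\bu_1(0)\|_{E^{1-\sigma}}}\gtrsim\mu^{(\gamma-1)(C_2-\sigma)-\gamma\eps}\to\infty .\qedhere
\]
\end{proof}

\begin{remark}
For $\gamma_1<\gamma\le1+\frac4{n+1}$ we have $C_2\le0<C_*$. So the counterexample (i) lies in the region where well--posedness was conjectured in \cite[Section 1]{Tao}. It also shows that the power $\gamma_1$ in case (A) of \cite[Theorem 7.2]{APV}, where every $\sigma>0$ is allowed, cannot be increased.
\end{remark}

\end{document}
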